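# A short proof of the quantitative weighted bound for rough singular integrals on homogeneous groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Li extended the Hytönen–Roncal–Tapiola weighted bound for rough singular integrals to all homogeneous groups. We give a short proof that uses only dyadic cubes, the maximal theorem and the Cotlar–Stein lemma. The main simplification is that one application of Cauchy–Schwarz and a triangular change of variables replace Tao's iterated $TT^*$ argument. The proof needs no Littlewood–Paley decomposition, no weighted theory of Calderón–Zygmund operators and no interpolation with change of measure.

## 1. Introduction

Let $\mathbb H=\mathbb R^n$ be a homogeneous group. Its multiplication and inversion are polynomial, its identity is $0$, and the dilations $t\circ x=(t^{\alpha_1}x_1,\dots,t^{\alpha_n}x_n)$, where $0<\alpha_1\le\dots\le\alpha_n$, are automorphisms. Put
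$$\mathbb Q=\sum_j\alpha_j,\qquad \rho(x)=\max_j|x_j|^{1/\alpha_j},\qquad B(x,t)=\{y:\rho(x^{-1}y)<t\}.$$
Let $K(t\circ x)=t^{-\mathbb Q}K(x)$, and suppose that $K_0=K1_{\{1\le\rho\le2\}}$ has integral zero. For $f\in C_c^\infty$ define
$$Tf(x)=\mathrm{p.v.}\,f*K(x)=\mathrm{p.v.}\int f(xy^{-1})K(y)\,dy .$$
This is the operator treated in the proof in [FL], and it matches the left-invariant balls. Passing to the opposite group gives the version for $K*f$ with right-invariant balls.

Write $\langle f\rangle_{r,E}=(|E|^{-1}\int_E|f|^r)^{1/r}$ and $\langle f\rangle_E=\langle f\rangle_{1,E}$. For $1<p<\infty$ and a weight $w$, let $\sigma=w^{1-p'}$. With suprema over balls, set
$$[w]_{A_p}=\sup_B\langle w\rangle_B\langle\sigma\rangle_B^{p-1},\qquad [w]_{A_\infty}=\sup_B\langle w\rangle_B\exp\Big(-\frac1{|B|}\int_B\log w\Big),$$
$$\{w\}_{A_p}=[w]_{A_p}^{1/p}\max\big([w]_{A_\infty}^{1/p'},[\sigma]_{A_\infty}^{1/p}\big),\qquad (w)_{A_p}=\max\big([w]_{A_\infty},[\sigma]_{A_\infty}\big).$$

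**Theorem** (Fan–Li [FL, Theorem 1.1]). *Let $1<p<\infty$. There are constants $c,C$, depending only on $\mathbb H$ and $p$, such that if $w\in A_p$ and $c\,(w)_{A_p}\le q\le\infty$, then*
$$\|Tf\|_{L^p(w)}\le C\,\|K_0\|_q\,\{w\}_{A_p}(w)_{A_p}\,\|f\|_{L^p(w)} .$$
*In particular, for $p=2$ the operator norm is at most $C\|K_0\|_q[w]_{A_2}^2$.*

Our constant $C$ does not depend on $q$. The proof also works if $[\,\cdot\,]_{A_\infty}$ is taken throughout to be the Fujii–Wilson constant $\sup_B w(B)^{-1}\int_BM(w1_B)$.

### Previous work

Tao [T] proved that $T$ is bounded on $L^p$ when $K_0\in L\log L$. Sato [Sa] proved qualitative weighted bounds when $K_0$ is bounded.

In Euclidean space, with $K_0$ bounded, the theorem is due to Hytönen, Roncal and Tapiola [HRT]. Later Euclidean proofs use sparse domination together with either Seeger's weak type $(1,1)$ estimates [CCDO, Le] or Fourier decay [DHL]. An abstract sparse criterion on spaces of homogeneous type is given in [CDPV], with the single-scale smoothing estimate as a hypothesis.

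On general homogeneous groups, the only proof I know is that of [FL]. It splits $T$ into Calderón–Zygmund operators with Dini kernels and applies Stein–Weiss interpolation to each. It quotes three substantial results:

* The $L^2$ decay estimate of Tao and Sato. Tao's proof iterates $T^*T$ a total of $n$ times and splits the result according to the size of a Jacobian. It then uses a sublevel set estimate on one part and integration by parts on the other.
* The quantitative weighted theorem for Dini kernels, which is itself proved by sparse domination.
* The sharp reverse Hölder inequality [HPR].

### What is new

The contribution is the proof, which quotes none of these three results.

1. **Smoothing (§3).** We dominate a single-scale piece of $T$ in $L^2$ using one explicit kernel that does not depend on $K$. This kernel is an average of smooth bumps, so its regularity is easy to read off.
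2. **A sparse bound (§4).** One Calderón–Zygmund decomposition and one truncation of the functions give a sparse bound with constant $O(q)$. The kernel is never mollified.
3. **Weights (§5).** We estimate the sparse form by summation by parts, without two-weight testing theorems. The short proof of the reverse Hölder inequality is included.

Several ideas are borrowed. The Cauchy–Schwarz step is a physical-space counterpart of the Euclidean Fourier estimate in [DR]. An infinitesimal form of our triangular map appears in [T]. The recursion in §4 follows the pattern of [CCDO], and its conclusion is a group analogue of a bound in [DHL]. Lemma 4 and its method come from [HPR, AHT]. Estimates like Proposition 5 go back to [HL, Li]; see [GL, Z] for recent extensions. Sorting cubes by their $A_p$ ratio is a device from [LPR].

## 2. Standard facts and notation

Implicit constants depend only on $\mathbb H$, and from Proposition 5 on also on $p$. By linearity we take all functions to be real.

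**The group** (see [St, T]). Lebesgue measure is invariant under translations and inversion. We have $\rho(x^{-1})\approx\rho(x)$ and $\rho(xy)\lesssim\rho(x)+\rho(y)$. Because dilations are automorphisms, the group law is triangular:
$$(xy^{-1})_j=x_j-y_j+(\text{a polynomial in the }x_i,y_i\text{ with }i<j).\tag{1}$$

**Dyadic cubes** [HK, Theorem 4.1]. For every sufficiently large $\beta$ there are finitely many *dyadic systems* with the following properties. Each system is a sequence $(\mathcal D_k)_{k\in\mathbb Z}$ of partitions of $\mathbb H$ into "cubes", with $\mathcal D_k$ refining $\mathcal D_{k+1}$. Each $Q\in\mathcal D_k$ satisfies $B(x_Q,c_1\beta^k)\subset Q\subset B(x_Q,C_1\beta^k)$, with $c_1,C_1$ independent of $\beta$. Every ball lies in a cube of comparable measure from one of the systems.

For $Q\in\mathcal D_k$, write $k(Q)=k$ and let $\hat Q$ be its parent. Let $Q^*$ be the union of the cubes of $\mathcal D_k$ that meet $\{xy^{-1}:x\in Q,\ \rho(y)\le2\beta^k\}$. The sets $Q^*$ of one generation have bounded overlap, and $P\subset Q$ implies $P^*\subset Q^*$. Moreover, $Q^*$ lies in a ball $B_Q=B(x_Q,C_2\beta^k)$ with $C_2$ independent of $\beta$. We fix $\beta$ so large that
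$$Q\subset Q^*\subset B_Q\subset\hat Q^* .$$
These four sets have comparable measures.

A finite family $\mathcal S$ of cubes from one system is *sparse* if there are disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\gtrsim|Q|$.

**The maximal theorem.** The Hardy–Littlewood operator $M$ is of weak type $(1,1)$ and has norm $O(\tau')$ on $L^\tau$ for $\tau>1$. The same bounds hold, uniformly in the weight $\mu$, for the dyadic maximal operator $M^\mu$ on $L^\tau(\mu)$. The weak type bound gives Lebesgue differentiation and Kolmogorov's inequality
$$\int_RM(u1_R)^\vartheta\lesssim(1-\vartheta)^{-1}|R|\langle u\rangle_R^\vartheta\qquad(0\le\vartheta<1).$$

**The Cotlar–Stein lemma** [St]. If finitely many operators on $L^2$ satisfy $\|A_k^*A_l\|,\|A_kA_l^*\|\le\omega(k-l)^2$, then $\|\sum_k A_k\|\le\sum_j\omega(j)$.

**Single-scale pieces.** As in [T], we cut $T$ into scales by averaging over dilations:
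$$T_kf(x)=\frac1{\log2}\int K_0(y)\int_{\beta^{k-1}}^{\beta^k}f\big(x(t\circ y)^{-1}\big)\frac{dt}t\,dy=f*\kappa_k(x),$$
where
$$\kappa_k(y)=\frac{K(y)}{\log 2}\int_{\beta^{k-1}}^{\beta^k}1_{\{t\le\rho(y)\le2t\}}\frac{dt}t .$$
The kernel $\kappa_k$ has mean zero and is supported in $\{\rho\le2\beta^k\}$. Hence $1_QT_kf$ depends only on $f1_{Q^*}$ when $k\le k(Q)$. By Minkowski's inequality,
$$\|\kappa_k\|_q\lesssim|Q|^{-1/q'}\|K_0\|_q\qquad(Q\in\mathcal D_k,\ 1\le q\le\infty).\tag{2}$$

For $f\in C_c^\infty$ we have $\sum_{|k|\le N}T_kf\to Tf$ pointwise. Indeed, the radial cutoffs defining the $\kappa_k$ sum to $1$. Cancellation lets us replace $f(xy^{-1})$ by $f(xy^{-1})-f(x)1_{\{\rho(y)\le1\}}$, and then dominated convergence applies.

## 3. Smoothing

In this section $\|K_0\|_2\lesssim1$, and $(S_k)$ denotes either $(T_k)$ or $(T_k^*)$.

**Lemma 1.** *Let $\theta=\alpha_1/(2n)$. There are functions $m_k$ with $\|m_k\|_1\lesssim1$ such that*
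$$\|S_kf\|_2^2\lesssim\|f*m_k\|_2\,\|f\|_2.\tag{3}$$
*Moreover, if $\psi$ has mean zero and is supported in a ball of radius $O(\beta^l)$, then*
$$\|\psi*m_k\|_1\lesssim\beta^{\theta(l-k)}\|\psi\|_1.\tag{4}$$

*Proof.* By dilation we may take $k=0$. The adjoint $T_0^*$ has the same form as $T_0$, with $K_0(y^{-1})$ in place of $K_0(y)$. Fix $0\le\chi\in C_c^\infty$ with $\chi(y)=1$ whenever $\rho(y)\le2$ or $\rho(y^{-1})\le2$.

Apply Cauchy–Schwarz in $y$, expand the square, and replace $x$ by $x(s\circ y)$:
$$\begin{aligned}\|S_0f\|_2^2&\lesssim\iint\chi(y)\Big(\int_{1/\beta}^1f\big(x(t\circ y)^{-1}\big)\frac{dt}t\Big)^2dy\,dx\\&=\int_{1/\beta}^1\int_{1/\beta}^1\iint f(x)\,f\big(x\,\Phi_{s,t}(y)^{-1}\big)\,\chi(y)\,dy\,dx\,\frac{ds\,dt}{st},\end{aligned}$$
where $\Phi_{s,t}(y)=(t\circ y)(s\circ y)^{-1}$. By (1),
$$\Phi_{s,t}(y)_j=(t^{\alpha_j}-s^{\alpha_j})\,y_j+(\text{a polynomial in }y_1,\dots,y_{j-1}),$$
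with coefficients bounded uniformly in $s,t$. So for $s\ne t$, the map $\Phi_{s,t}$ is a diffeomorphism of $\mathbb R^n$ with **constant** Jacobian
$$J=\prod_j|t^{\alpha_j}-s^{\alpha_j}|\approx|t-s|^n .$$
Changing variables gives $\|S_0f\|_2^2\lesssim\int f\cdot(f*m_0)$, where
$$m_0=\int_{1/\beta}^1\int_{1/\beta}^1m_{s,t}\,\frac{ds\,dt}{st},\qquad m_{s,t}(z)=J^{-1}\chi\big(\Phi_{s,t}^{-1}(z)\big).$$
Since $\|m_{s,t}\|_1=\|\chi\|_1$, we have $\|m_0\|_1\lesssim1$, and (3) follows.

The functions $m_{s,t}$ are supported in a fixed compact set. Cramer's rule gives $\|\nabla m_{s,t}\|_1\lesssim|t-s|^{-n}$. For $\rho(h)\le1$, integration along the Euclidean segment from $0$ to $h$ therefore yields
$$\int|m_{s,t}(hx)-m_{s,t}(x)|\,dx\lesssim\min\big(1,\,|h|\,|t-s|^{-n}\big)\le|h|^{1/(2n)}|t-s|^{-1/2}.$$
Integrating in $s,t$ and using $|h|\lesssim\rho(h)^{\alpha_1}$, we obtain
$$\int|m_0(hx)-m_0(x)|\,dx\lesssim\rho(h)^\theta .$$
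This also holds trivially for $\rho(h)>1$. If $z_0$ is the centre of the ball supporting $\psi$, then
$$\psi*m_0(x)=\int\psi(z)\big[m_0(z^{-1}x)-m_0(z_0^{-1}x)\big]dz,$$
and (4) follows on taking $h=z^{-1}z_0$. ∎

Given a family $\mathcal P$ of disjoint cubes from one system, put
$$D_lf=\sum_{P\in\mathcal P\cap\mathcal D_l}\Big(f-\frac1{|P|}\int_Pf\Big)1_P .$$
The $D_l$ are mutually orthogonal projections on $L^2$. Also, $D_l$ commutes with multiplication by $1_Q$ and $1_{Q^*}$ when $l\le k(Q)$.

**Corollary 2.** *There is $\delta>0$, depending only on $\mathbb H$, such that for all integers $s\ge1$ and all finite sums over $k$,*
$$\Big\|\sum_kT_k\Big\|_{2\to2}\lesssim1,\qquad\Big\|\sum_kT_kD_{k-s}\Big\|_{2\to2}+\Big\|\sum_kD_{k-s}T_k\Big\|_{2\to2}\lesssim2^{-\delta s}.$$

*Proof.* Let $l\le k$. Applying (4) to the kernel of $S_l^*$ gives $\|(S_l^*f)*m_k\|_2\lesssim\beta^{\theta(l-k)}\|f\|_2$.

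Applying (4) on each $P$ shows that $f\mapsto(D_lf)*m_k$ has norm $O(\beta^{\theta(l-k)})$ on $L^1$. Its norm on $L^\infty$ is $O(1)$, so by Schur's test its norm on $L^2$ is $O(\beta^{\theta(l-k)/2})$.

Define $\delta$ by $2^{2\delta}=\beta^{\theta/4}$. Then (3) gives
$$\|S_kS_l^*\|+\|S_kD_l\|\lesssim2^{-2\delta(k-l)} .$$
This holds for both choices of $(S_k)$, so the first assertion follows from Cotlar–Stein.

The operators $A_k=S_kD_{k-s}$ satisfy $A_kA_l^*=0$ for $k\ne l$, and for all $k,l$,
$$\|A_k^*A_l\|\lesssim\min\big(2^{-4\delta s},2^{-2\delta|k-l|}\big)\le2^{-2\delta s}2^{-\delta|k-l|}.$$
Cotlar–Stein gives $\|\sum_kA_k\|\lesssim2^{-\delta s}$. Since $D_{k-s}T_k=(T_k^*D_{k-s})^*$, this proves the second assertion. ∎

## 4. A sparse bound

**Proposition 3.** *Let $4\le q<\infty$ and $1/r=1-2/q$. Let $f,g$ be bounded with bounded support, and let $N\ge1$. In any one of the dyadic systems there is a sparse family $\mathcal S$ such that*
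$$\Big|\int g\sum_{|k|\le N}T_kf\Big|\lesssim q\,\|K_0\|_q\sum_{Q\in\mathcal S}|Q|\,\langle f\rangle_{r,Q^*}\langle g\rangle_{r,Q^*}.$$

*Proof.* Normalise $\|K_0\|_q=1$, and set $T_k=0$ for $|k|>N$. For a cube $R$ let $I_R=\int_Rg\sum_{k\le k(R)}T_kf$. It suffices to find disjoint cubes $R_j\subset R$ such that
$$\sum_j|R_j|\le\frac{|R|}2,\qquad\Big|I_R-\sum_jI_{R_j}\Big|\lesssim q\,|R|\,\langle f\rangle_{r,R^*}\langle g\rangle_{r,R^*}.\tag{5}$$
Indeed, start with the cubes of $\mathcal D_N$ that meet the support of $g$, and iterate (5). Discard cubes with $k(R)<-N$, for which $I_R=0$. The finitely many cubes used form a sparse family, with $E_R=R\setminus\bigcup_jR_j$.

To prove (5), we may assume that $f$ and $g$ vanish off $R^*$ and that $\langle f\rangle_{r,R^*}=\langle g\rangle_{r,R^*}=1$.

**Step 1: the stopping cubes.** Let $\lambda$ be a large constant. Let $\mathcal P$ consist of the maximal cubes $P$ with $\langle|f|^r+|g|^r\rangle_P>\lambda$. Then $\sum_P|P|\le2|R^*|/\lambda$. For large $\lambda$, each $P$ therefore has $k(P)<k(R)$ and lies in $R^*$.

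Call a cube $Q\subset R$ *bad* if $Q^*$ contains some $P\in\mathcal P$ with $k(P)=k(Q)$. Let the $R_j$ be the maximal bad cubes. Each $P$ makes only $O(1)$ cubes bad, so we can fix $\lambda$, depending only on $\mathbb H$, such that $\sum_j|R_j|\le|R|/2$.

Let $\mathcal T$ be the family of cubes $Q\subset R$ contained in no $R_j$. Note that $R\in\mathcal T$. If $Q\in\mathcal T$ and $P\in\mathcal P$ meets $Q^*$, then $k(P)<k(Q)$, since otherwise the ancestor of $Q$ of generation $k(P)$ would be bad. In particular, none of the cubes making up $Q^*$ lies in a member of $\mathcal P$. Hence
$$\langle f\rangle_{r,Q^*}+\langle g\rangle_{r,Q^*}\lesssim1\qquad(Q\in\mathcal T).\tag{6}$$

**Step 2: the decomposition.** For a finite sequence of operators $U=(U_k)$, put
$$\Lambda_U(u,v)=\sum_{Q\in\mathcal T}\int_Qv\,U_{k(Q)}u=\int_Rv\sum_{k\le k(R)}U_ku-\sum_j\int_{R_j}v\sum_{k\le k(R_j)}U_ku.\tag{7}$$
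We must show that $|\Lambda_{(T_k)}(f,g)|\lesssim q|R|$.

Let $\bar f=f-\sum_lD_lf$ and $\bar g=g-\sum_lD_lg$ be the usual Calderón–Zygmund good parts. By the maximality of the cubes $P$ and Lebesgue differentiation, $\|\bar f\|_\infty+\|\bar g\|_\infty\lesssim1$. For $Q\in\mathcal T$, Step 1 shows that $f=\bar f+\sum_{s\ge1}D_{k(Q)-s}f$ on $Q^*$, and likewise for $g$. Therefore
$$\Lambda_{(T_k)}(f,g)=\Lambda_{(T_k)}(\bar f,\bar g)+\sum_{s\ge1}\Big[\Lambda_{(T_kD_{k-s})}(f,g)+\Lambda_{(D_{k-s}T_k)}(\bar f,g)\Big].\tag{8}$$

**Step 3: two bounds.** Let $U_k=T_kD_{k-s}$ or $U_k=D_{k-s}T_k$. In the last expression in (7), we may replace $u$ by $u1_{R^*}$ in the first integral and by $u1_{R_j^*}$ in the others. Cauchy–Schwarz and Corollary 2 then give
$$|\Lambda_U(u,v)|\lesssim2^{-\delta s}|R|\,\|u\|_\infty\|v\|_\infty.\tag{9}$$
The same argument gives $|\Lambda_{(T_k)}(\bar f,\bar g)|\lesssim|R|$.

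The second bound uses no cancellation. Put $\|u\|_{\mathcal T}=\sup_{Q\in\mathcal T}\langle u\rangle_{q',Q^*}$. For $Q\in\mathcal T\cap\mathcal D_k$, Hölder's inequality and (2) give
$$\Big|\int_Qv\,T_kD_{k-s}u\Big|\lesssim\|v\|_{\mathcal T}\int_{Q^*}|D_{k-s}u|,\qquad\Big|\int_Qv\,D_{k-s}T_ku\Big|\lesssim\|u\|_{\mathcal T}\int_Q|D_{k-s}v| .$$
Sum over $Q$, using the bounded overlap in each generation and the estimate $\sum_l\|D_lu\|_1\le2\int_{R^*}|u|\lesssim|R|\,\|u\|_{\mathcal T}$, which also holds for $v$. We get
$$|\Lambda_U(u,v)|\lesssim|R|\,\|u\|_{\mathcal T}\|v\|_{\mathcal T}.\tag{10}$$

**Step 4: truncation.** Let $L\ge1$. Split each $u\in\{f,\bar f,g\}$ as $u=u_0+u_1$, where $u_1=u1_{\{|u|>L\}}$. Since $q'<r$, we have $|u_1|^{q'}\le L^{q'-r}|u|^r$. So (6) and the boundedness of $\bar f$ give
$$\|u\|_{\mathcal T}\lesssim1,\qquad\|u_1\|_{\mathcal T}\lesssim L^{1-r/q'}=L^{-r/q}\le L^{-1/q}.$$
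For $u\in\{f,\bar f\}$, write $\Lambda_U(u,g)=\Lambda_U(u_0,g_0)+\Lambda_U(u_0,g_1)+\Lambda_U(u_1,g)$. Apply (9) to the first term and (10) to the other two. With $L=2^{\delta s/3}$,
$$|\Lambda_U(u,g)|\lesssim\big(2^{-\delta s}L^2+L^{-1/q}\big)|R|\lesssim2^{-\delta s/(3q)}|R| .$$
Since $\sum_{s\ge1}2^{-\delta s/(3q)}\lesssim q$, (8) now gives (5). ∎

## 5. Weights

**Lemma 4** (reverse Hölder inequality). *There is $C_0\ge1$, depending only on $\mathbb H$, such that $\langle w\rangle_{\tau,Q}\lesssim\langle w\rangle_{B_Q}$ for every cube $Q$ and every $\tau\ge1$ with $1-1/\tau\le1/(C_0[w]_{A_\infty})$.*

*Proof.* Put $W=[w]_{A_\infty}\ge1$ and normalise $\langle w\rangle_{Q^*}=1$. Let $h=\sup_{S\subset Q}\langle w\rangle_{S^*}1_S$, the supremum being over cubes. Then $h\ge1$ and $w\lesssim h$ almost everywhere on $Q$.

For $t\ge1$, the set $\{h>t\}$ is the disjoint union of the maximal cubes $P\subsetneq Q$ with $\langle w\rangle_{P^*}>t$. By maximality, $w(\hat P^*)\lesssim t|P|$, and on $P$ only cubes $S\subset P$ matter in the definition of $h$. For such $S$ we have $B_S\subset\hat P^*$, and Jensen's inequality gives
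$$\langle w\rangle_{S^*}\lesssim\langle w\rangle_{B_S}\le W\langle w^{1/2}\rangle_{B_S}^2 .$$
Hence
$$\int_Ph\lesssim W\int M\big(w^{1/2}1_{\hat P^*}\big)^2\lesssim W\,w(\hat P^*).$$
(For the Fujii–Wilson constant, the same bound follows from $h\lesssim M(w1_{B_P})$ on $P$.) Summing over $P$, we obtain
$$\int_{\{h>t\}}\Big(w+\frac hW\Big)\le C\,t\,|\{h>t\}|\qquad(t\ge1).\tag{11}$$
The case $t=1$ shows that $\int_Q(w+h/W)\lesssim|Q|$.

Let $\varepsilon=1/(CW)$ and $h_L=\min(h,L)$. Multiply (11) by $\varepsilon t^{\varepsilon-1}$ and integrate over $1<t<L$:
$$\int_Q(h_L^\varepsilon-1)\Big(w+\frac hW\Big)\le C\varepsilon\int_Qh_L^{1+\varepsilon}\le\int_Qh_L^\varepsilon\,\frac hW .$$
The last integral is finite and cancels, leaving $\int_Qh_L^\varepsilon w\le\int_Q(w+h/W)\lesssim|Q|$. Letting $L\to\infty$ gives $\int_Qw^{1+\varepsilon}\lesssim|Q|$. Take $C_0=C+1$. ∎

**Proposition 5.** *Let $w\in A_p$, $4C_0pp'(w)_{A_p}\le q<\infty$ and $1/r=1-2/q$. For every sparse family $\mathcal S$,*
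$$\sum_{Q\in\mathcal S}|Q|\,\langle f\rangle_{r,Q}\langle g\rangle_{r,Q}\lesssim\{w\}_{A_p}\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)} .$$

*Proof.* **Step 1: change of weights.** Put
$$\frac1a=\frac1r-\frac1p,\qquad\frac1b=\frac1r-\frac1{p'},\qquad\mu=\sigma^{a/p'},\qquad\nu=w^{b/p}.$$
Then $p'<a\le2p'$ and $p<b\le2p$. The setting is symmetric under $(f,p,w,a,\mu)\leftrightarrow(g,p',\sigma,b,\nu)$.

Define $t_1,t_2$ by $t_1'=2C_0[\sigma]_{A_\infty}$ and $t_2'=2C_0[w]_{A_\infty}$. Since $p/b=1-2p/q$,
$$1-\frac p{t_2b}\le\frac1{t_2'}+\frac{2p}q\le\frac1{C_0[w]_{A_\infty}} .$$
Lemma 4 therefore gives $\langle\nu\rangle_{t_2,Q}^{1/b}=\langle w\rangle_{t_2b/p,Q}^{1/p}\lesssim\langle w\rangle_{B_Q}^{1/p}$. Together with the symmetric estimate for $\mu$, this yields
$$\gamma_Q:=\langle\mu\rangle_Q^{1/a}\langle\nu\rangle_Q^{1/b}\le\langle\mu\rangle_{t_1,Q}^{1/a}\langle\nu\rangle_{t_2,Q}^{1/b}\le\Gamma:=C[w]_{A_p}^{1/p}.\tag{12}$$

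The sum to be estimated is $\sum_Qc_Qf_Qg_Q$, where
$$f_Q=\Big(\frac1{\mu(Q)}\int_Q|f|^r\Big)^{1/r},\qquad g_Q=\Big(\frac1{\nu(Q)}\int_Q|g|^r\Big)^{1/r},$$
$$c_Q=|Q|\big(\langle\mu\rangle_Q\langle\nu\rangle_Q\big)^{1/r}=\gamma_Q\,\mu(Q)^{1/p}\nu(Q)^{1/p'} .$$
Let $F=\max_{Q\in\mathcal S}f_Q1_Q$ and $G=\max_{Q\in\mathcal S}g_Q1_Q$. We have $F^r\le M^\mu(|f|^r/\mu)$ and $\mu^{1-p/r}=w$. The exponent $p/r=1+p/a$ is bounded away from $1$. The maximal theorem and symmetry thus give
$$\|F\|_{L^p(\mu)}\lesssim\|f\|_{L^p(w)},\qquad\|G\|_{L^{p'}(\nu)}\lesssim\|g\|_{L^{p'}(\sigma)}.\tag{13}$$

Fix an integer $j\ge0$. In Steps 2 and 3, all cubes belong to
$$\mathcal S_j=\{Q\in\mathcal S:2^{-j-1}\Gamma<\gamma_Q\le2^{-j}\Gamma\}.$$

**Step 2: packing.** We claim that for every $R$,
$$\sum_{Q\subset R}c_Q\lesssim c_R,\qquad\sum_{Q\subset R}\nu(Q)\lesssim2^j[w]_{A_\infty}\nu(R).\tag{14}$$

For the first estimate, assume by symmetry that $b\le a$. Then $c_Q=\gamma_Q^{b/r}|Q|\langle\mu\rangle_Q^\vartheta$, where $\vartheta=(1-b/a)/r$ lies in $[0,1-p/(2p')]$. We have $\gamma_Q\approx\gamma_R$, and sparseness and Kolmogorov's inequality give
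$$\sum_{Q\subset R}|Q|\langle\mu\rangle_Q^\vartheta\lesssim\int_RM(\mu1_R)^\vartheta\lesssim|R|\langle\mu\rangle_R^\vartheta .$$

For the second estimate, let $\tau'=bt_2'\approx[w]_{A_\infty}$. By sparseness, the maximal theorem on $L^\tau$, Hölder's inequality and (12),
$$\sum_{Q\subset R}\nu(Q)\lesssim\int_RM(\nu1_R)\lesssim\tau'|R|\langle\nu\rangle_{\tau,R}\le\tau'\nu(R)\Big(\frac{\langle\nu\rangle_{t_2,R}}{\langle\nu\rangle_R}\Big)^{1/b}\le\tau'\nu(R)\frac\Gamma{\gamma_R}.$$
This proves (14).

**Step 3: summation by parts.** Put
$$F_Q=\max_{R\supseteq Q}f_R,\qquad\Delta F_Q=F_Q-\max_{R\supsetneq Q}f_R\ge0,$$
with $\max\emptyset=0$. Define $G_Q$ and $\Delta G_Q$ in the same way. Telescoping along the chain of cubes containing $Q$ gives
$$f_Qg_Q\le F_QG_Q\le\sum_{R\supseteq Q}\big(G_R\,\Delta F_R+F_R\,\Delta G_R\big).$$
So the first estimate in (14) yields
$$\sum_Qc_Qf_Qg_Q\lesssim\sum_Rc_RG_R\,\Delta F_R+\sum_Rc_RF_R\,\Delta G_R.\tag{15}$$
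By Hölder's inequality, the first sum on the right is at most
$$2^{-j}\Gamma\Big(\sum_R(\Delta F_R)^p\mu(R)\Big)^{1/p}\Big(\sum_RG_R^{p'}\nu(R)\Big)^{1/p'} .$$
The increments telescope, so $\sum_R\Delta F_R1_R\le F$. Hence
$$\sum_R(\Delta F_R)^p\mu(R)\le\|F\|_{L^p(\mu)}^p .$$
The cubes with $G_R>\lambda$ lie in $\{G>\lambda\}$. Applying the second estimate in (14) to the maximal ones gives $\sum_{G_R>\lambda}\nu(R)\lesssim2^j[w]_{A_\infty}\nu(\{G>\lambda\})$. Integrating against $p'\lambda^{p'-1}d\lambda$, we get
$$\sum_RG_R^{p'}\nu(R)\lesssim2^j[w]_{A_\infty}\|G\|_{L^{p'}(\nu)}^{p'} .$$
The second sum in (15) is symmetric to the first. With (13), we conclude that
$$\sum_{Q\in\mathcal S_j}c_Qf_Qg_Q\lesssim\Gamma\Big(2^{-j/p}[w]_{A_\infty}^{1/p'}+2^{-j/p'}[\sigma]_{A_\infty}^{1/p}\Big)\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)} .$$
Summing over $j\ge0$ finishes the proof. ∎

## 6. Proof of the theorem

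Take $c=4C_0pp'$ and $q_0=c\,(w)_{A_p}$. Since $K_0$ is supported in a fixed annulus, $\|K_0\|_{q_0}\lesssim\|K_0\|_q$ for $q_0\le q\le\infty$. Let $f\in C_c^\infty$, let $g$ be bounded with bounded support, and apply Proposition 3 with the exponent $q_0$.

For each $Q\in\mathcal S$, choose a cube $Q'\supset B_Q$ of comparable measure from one of the finitely many dyadic systems. Then
$$|Q|\langle f\rangle_{r,Q^*}\langle g\rangle_{r,Q^*}\lesssim|E_Q|\langle f\rangle_{r,Q'}\langle g\rangle_{r,Q'} .$$
The cubes $Q'$ in each system form a sparse family, where $E_{Q'}$ is the union of the sets $E_Q$ assigned to $Q'$. Applying Proposition 5 in each system gives
$$\Big|\int g\sum_{|k|\le N}T_kf\Big|\lesssim\|K_0\|_q\,(w)_{A_p}\{w\}_{A_p}\,\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)},$$
uniformly in $N$. Duality, followed by Fatou's lemma as $N\to\infty$, gives the stated bound for $Tf$. It extends to all of $L^p(w)$ by density.

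Finally, for $p=2$, Jensen's inequality gives $[w]_{A_\infty},[\sigma]_{A_\infty}\le[w]_{A_2}$. Hence $\{w\}_{A_2}(w)_{A_2}\le[w]_{A_2}^2$. ∎
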